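\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title{The maximum number of edges in a graph\\ with at most four crossings per edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ackerman proved that a simple topological graph with $n\geq 3$ vertices and at most four crossings per edge has at most $6n-12$ edges, and gave examples with $6n-18$ edges.
We show that the maximum is exactly $6n-18$ for every sufficiently large $n$.
For every $n\geq 4$ the maximum is at most $6n-17$, and this value is attained for $n=15$.
Both upper bounds hold for all drawings, simple or not.
\end{abstract}

\section{Introduction}

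All graphs in this paper are without loops and parallel edges.
In a \emph{topological graph} the vertices are points of the plane and the edges are Jordan arcs that pass through no vertex.
Two edges have finitely many common points, and each of them is a common endpoint or a proper crossing.
The topological graph is \emph{simple} if any two edges have at most one common point.
Let $e_k(n)$ be the largest number of edges of an $n$-vertex topological graph with at most $k$ crossings on each edge.
Let $e_k^*(n)$ be the corresponding maximum over simple topological graphs.

Pach and T\'oth~\cite{PT97} proved that $e_k^*(n)\leq (k+3)(n-2)$ for $k\leq 4$.
Pach, Radoi\v{c}i\'c, Tardos and T\'oth~\cite{PRTT06} showed that $e_3(n)\leq 5.5n-11$ and conjectured that $6n-O(1)$ is the right answer for $k=4$.
Ackerman confirmed this.

\begin{theorem}[\cite{Ack19}]\label{thm:old}
For $n\geq 3$ we have $e_4^*(n)\leq 6n-12$.
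If $n\geq 12$ is divisible by $6$, then $e_4^*(n)\geq 6n-18$.
\end{theorem}

B\"ungener~\cite{Bun25} found a much shorter proof of the upper bound.
It also covers non-simple drawings and multigraphs without homotopic edges, and for such multigraphs $6n-12$ is best possible.
Other recent work concerns five crossings per edge~\cite{BFKP25} and the constant in the Crossing Lemma~\cite{Hun26}, which was the original motivation for these bounds.
For graphs with four crossings per edge, the gap between $6n-18$ and $6n-12$ has, to our knowledge, remained open.
We close it for all but finitely many $n$, and reduce it to one edge for the remaining $n\geq 10$.

\begin{theorem}\label{thm:all}
For every $n\geq 4$ we have $e_4(n)\leq 6n-17$.
Moreover, $e_4^*(15)=73=6\cdot 15-17$.
\end{theorem}

\begin{theorem}\label{thm:large}
For every $n\geq 10$ we have $e_4^*(n)\geq 6n-18$.
There is a constant $n_0$ such that
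\[ e_4(n)=e_4^*(n)=6n-18 \qquad\text{for every } n\geq n_0 . \]
\end{theorem}

The case $n=15$ shows that the restriction to large $n$ is necessary.
We do not estimate $n_0$, and we do not determine the finite set of exceptional values.
Theorem~\ref{thm:all} implies that $K_{10}$ minus an edge has no drawing with at most four crossings per edge.
For $K_{10}$ itself this had been found by a computer search~\cite{ABKS19}.

The proof is by discharging and does not use Theorem~\ref{thm:old}.
The initial charges, and the way triangles are paid along wedges, come from Ackerman and Tardos~\cite{AT07} and from~\cite{Ack19}.
The idea of dealing first with the triangular faces formed by three crossing edges is from~\cite{BFKP25,Bun25}.
In~\cite{Bun25} the surroundings of such a triangle are replaced by a hexagon with all its diagonals, which may create parallel edges.
We contract the triangle to a new vertex instead.
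This keeps the drawing simple, and simplicity allows us to collect an additional fixed charge at every original vertex.

\paragraph{Organization.}
Section~\ref{sec:all} proves Theorem~\ref{thm:all}, and shows that a drawing with $6n-17$ edges consists of hexagons apart from a part of bounded size.
Section~\ref{sec:large} derives Theorem~\ref{thm:large} from this description.

\section{Proof of Theorem~\ref{thm:all}}\label{sec:all}

We draw on the sphere and assume, after a small perturbation, that no three edges cross at one point.
The upper bound is proved by induction on $n$.
For $4\leq n\leq 9$ we have $\binom n2\leq 6n-18$, so let $n\geq 10$.
Let $G$ have $n$ vertices and $m$ edges.
Among its drawings with at most four crossings per edge, fix one with the fewest crossings.

\begin{prop}\label{prop:simple}
If $G$ is not simple, then $m\leq 6n-18$.
\end{prop}

\begin{proof}
Suppose two edges cross at $x$ and at $y$.
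Exchange their arcs between $x$ and $y$, and cut off any loops that arise.
This removes both crossings, and each new edge has at most $2+2$ crossings.
So two edges cross at most once.

Now let edges $e,f$ with a common endpoint $a$ cross at $x$.
Their arcs from $a$ to $x$ form a Jordan curve.
Let these arcs have $i\leq j\leq 3$ interior crossings.
If $j\leq i+1$, exchanging the arcs gives a better admissible drawing.
Hence $j\geq i+2$, and so $i+j\leq 4$.

Suppose that a region $\Omega$ bounded by such a curve contains no vertex, and choose $\Omega$ minimal.
The edges $e,f$ do not continue into $\Omega$, because they could not leave it.
By minimality, no edge enters $\Omega$ from $a$.
So every edge that enters through one arc leaves through the other, and $i=j$, a contradiction.

Thus both regions contain vertices, and at most four edges join the two regions.
Adding $a$ to each of the two vertex sets gives sets of sizes $2\leq n_1\leq n_2<n$ with $n_1+n_2=n+1$.
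By induction, $m\leq (6n_1-11)+(6n_2-17)+4=6n-18$.
\end{proof}

From now on $G$ is simple.
The \emph{map} of a drawing has the vertices and the crossings as its \emph{nodes}, and the pieces of edges between consecutive nodes as its \emph{segments}.
A segment is \emph{inner} if both its ends are crossings.
We regard every component of the map as drawn on a sphere of its own, so that each face $F$ is bounded by one closed walk.
The length of this walk is the \emph{size} $|F|$.
The occurrences of vertices on the walk are the \emph{angles} of $F$, and $v(F)$ is their number.
A \emph{$k$-triangle} or \emph{$k$-quadrilateral} is a face of size three or four with $k$ angles.
The \emph{base} of a $1$-triangle is its inner segment.

Leave a $0$- or $1$-triangle $T$ through an inner segment, and pass through $0$-quadrilaterals, always from a segment to the opposite one, until another kind of face $F$ is reached.
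We have moved between two edges that meet at a node of $T$.
They cannot meet again, so $|F|\geq 4$.
We say that $F$ \emph{supplies} $T$ through the segment at which $F$ was reached.
A face supplies at most one triangle through each inner segment.

\paragraph{Hubs.}
We first modify the drawing.
The vertices of $G$ are called \emph{real}, and the edges of $G$ that have not been cut or deleted are called \emph{ordinary}.

A \emph{contraction} shrinks a $0$-triangle bounded by three ordinary edges to a new vertex $z$, called a \emph{hub}.
The three edges are the \emph{diagonals} of $z$, and their six halves become edges, the \emph{spokes} of $z$.
Let $c(h)$ be the number of crossings on a spoke $h$.
Two opposite spokes have at most two crossings together.
A spoke is \emph{free}, \emph{light} or \emph{heavy} if it has zero, one or two crossings.
The edges that cross it are its \emph{cutters}, and the one nearest to the hub is the \emph{inner} cutter.
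A heavy spoke also has an \emph{outer} cutter, and a \emph{middle segment} between the two.

Directly after a contraction, the hub $z$ can be \emph{enlarged} in two situations.
\begin{enumerate}
\item[(i)] The hub $z$ lies on a $1$-triangle whose base is on an ordinary edge $f$.
Then $f$ crosses two diagonals at the ends of the base, and it meets the third diagonal at most once.
So one of the two arcs of $f$ outside the base, including its end vertex, meets no diagonal again.
Delete $f$ and add a seventh spoke, which runs from $z$ alongside a segment of the triangle, on its outer side, and then follows this arc.
Finally, delete all ordinary edges that cross two or more spokes of $z$.
Let $j(z)$ be their number.
\item[(ii)] The hub $z$ lies on a $1$-quadrilateral that shares a segment with a $0$-triangle.
Move one edge of this triangle across the crossing of the other two.
The quadrilateral becomes a $1$-triangle whose base is on an edge with at least three crossings, hence on an ordinary edge.
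Proceed as in (i).
\end{enumerate}
In a first phase we perform contractions followed by enlargements, for as long as possible.
The hubs of this phase are \emph{big}.
In a second phase we perform contractions alone, for as long as possible.
These hubs are \emph{small}.
Let $G^*$ be the resulting drawing.

\begin{prop}\label{prop:hubs}
\begin{enumerate}
\item[(a)] $G^*$ is simple and no two hubs are adjacent.
Edges have at most four crossings, and spokes at most two.
A diagonal of a small hub $z$ has at most one point in common with any edge that is not a spoke of $z$.
No two diagonals have the same ends.
\item[(b)] A big hub $z$ has at most two heavy spokes, and at most $6-2j(z)$ crossings on its spokes.
\item[(c)] Every $0$-triangle is bounded by a spoke.
No $0$-triangle shares a segment with a $1$-quadrilateral at a hub.
\item[(d)] The base of a $1$-triangle at a hub $z$ lies on a spoke of a big hub that was created before $z$.
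\end{enumerate}
\end{prop}

\begin{proof}
Part (a) holds because every edge of $G^*$ comes from a part of an edge of $G$, and no new crossing pairs arise.

In an enlargement, deleting $f$ removes two crossings from the spokes, and the new spoke has at most two.
The two diagonals crossed at the base keep at most one crossing each.
This gives (b).

The first statement of (c) holds because the second phase has ended.
After a big hub is created, no ordinary edge crosses two of its spokes, and hence neither does any later spoke.
This gives (d) and the rest of (c) for big hubs.
A contraction changes only faces that then contain the new hub.
So a violation at a small hub $z$ would already have appeared if $z$ had been contracted directly after the first phase.
Then $z$ could have been enlarged, which is impossible.
\end{proof}

Until Proposition~\ref{prop:faces} has been proved, we consider one component of the map of $G^*$ with at least four vertices.

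\paragraph{Bars.}
Let $v$ be a real vertex.
For each angle at $v$, take the boundary walk of its face without the two segments that form the angle.
These walks join up to a closed walk, the \emph{link} of $v$.
Where two of them are joined at a crossing, the link continues along the same edge.
Break the link at all its other nodes.
The pieces are the \emph{bars} of $v$, and each is an arc of an edge.
The edges at $v$ whose first crossing is such an interior node of a bar are the \emph{rays} of this bar.

A bar without rays is a single segment and is called \emph{short}.
A bar with $k\geq 1$ rays is \emph{long}.
It consists of two \emph{end segments} and the bases of $k-1$ $1$-triangles at $v$.
Let $r(s)\leq 4$ be the number of crossings on a bar $s$, its ends included.

\begin{prop}\label{prop:three}
Every real vertex has at least three bars.
\end{prop}

\begin{proof}
An edge contains no closed curve, so $v$ has at least two bars.
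If there are just two, they have the same ends.
By simplicity they are then one arc, traversed in both directions.
This arc has no ray, since both ends of the ray would be $v$.
So the link has length two.
Then $v$ lies on two triangles with the same three segments, or on a face with boundary walk $v,a,b,a$.
In both cases the map has only three nodes.
\end{proof}

\paragraph{Charging.}
Give each face $F$ the charge $60(|F|+v(F)-4)$.
If the map has $N$ vertices (hubs included), $X$ crossings and $E$ segments, then $\sum|F|=2E$ and $\sum v(F)=2E-4X$.
By Euler's formula the total charge is $240N-480$.
The following amounts will be paid out:
\begin{itemize}
\item each face pays $15$ for each of its angles at a real vertex;
\item each real vertex pays $60$;
\item each small hub pays $240$, and each big hub $z$ pays $255+30j(z)$.
\end{itemize}
A small hub accounts for three edges of $G$, and a big hub for $4+j(z)$.
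Together with $15$ for the real end of each spoke, a hub therefore pays $240$, plus $30$ for each edge it accounts for.
Each ordinary edge accounts for $30$ through its two ends.
So if the map is connected, the charge that remains is
\begin{equation}\label{eq:R}
R=240n-480-60n-30m=30(6n-16-m).
\end{equation}

\paragraph{Discharging.}
We move charge between faces, bars, real vertices and hubs so that none of them is negative after paying.
Each spoke has two \emph{flanks}, one on each side, which lie in the two adjacent angles at its hub.
What a flank or a spoke collects belongs to the hub.

\step{Step 1: Charging triangles.}
Every $0$- or $1$-triangle gets $12$ from its supplier for each of its inner segments.
A $1$-triangle at a real vertex also gets $3$ from the bar containing its base.

Every $0$-triangle chooses one spoke $h$ that bounds it.
It rests on the middle segment of $h$, and the face across the inner cutter contains a flank of $h$.
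We say that the triangle is \emph{attached} to this flank, and it takes another $24$ from this face.

\step{Step 2: Charging bars and real vertices.}
For each angle of a face $F$ at a real vertex $v$, the face makes the following payments to the bars of $v$ in this angle.
\begin{itemize}
\item A short bar gets $20$.
However, if $|F|\geq 5$, then at most two short bars are paid, or three if $v$ is a \emph{leaf}, that is, it has only one edge and this edge is uncrossed.
\item A long bar gets an amount for each end segment.
It is $20$ if $|F|\geq 5$.
It is $12$ if $|F|=4$ and $F$ supplies a triangle through this segment.
Otherwise it is $15$.
\end{itemize}
Every bar that has been paid gives $20$ to $v$.
An end segment brings at least $15$ if the bar ends there in a vertex, and at least $12$ otherwise.
So a long bar $s$ now has charge at least
\begin{equation}\label{eq:bar}
13-3r(s).
\end{equation}

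\step{Step 3: Charging tight quadrilaterals.}
A $1$-quadrilateral $Q=vx_1yx_2$ with $v$ real is \emph{tight} if it supplies two triangles.
Its charge is now $60-15-24-24=-3$.
Let $s_i$ be the bar of $v$ that contains $x_iy$, and let $f_i$ be the edge that contains $s_i$.
The part of $f_i$ \emph{beyond} $y$ is the part that starts at $y$ and does not contain $s_i$.
\begin{enumerate}
\item[(a)] If some $f_i$ has a crossing beyond $y$, then $Q$ takes $3$ from one such $s_i$.
\item[(b)] Otherwise the face across $x_iy$ is a $1$-triangle $w_ix_iy$, and the ray through $x_i$ is the edge $vw_i$.
For $i=1,2$, the face $Q$ takes $\frac32$ as follows.
If $r(s_i)\leq 3$, it takes this amount from $s_i$.

If $r(s_i)=4$, then $w_i$ is real by Proposition~\ref{prop:hubs}(d).
Let $s_i'$ be the bar of $w_i$ that contains $x_iy$.
The next crossing $x_i'$ after $x_i$ on $s_i$ belongs to another ray of $s_i$, which is not incident to $w_i$.
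So $s_i'$ runs from the end vertex of $f_i$ beyond $y$ to $x_i'$, and $r(s_i')=3$.
If the face of $w_i$ along the end segment $x_ix_i'$ is tight, then $Q$ takes $\frac34$ from each of $s_i$ and $s_i'$.
If not, it takes $\frac32$ from $s_i'$.
\end{enumerate}
Finally, a bar with a single ray that has paid tight quadrilaterals at both ends gets $1$ from its vertex.

\begin{prop}\label{prop:bars}
After Step 3 every long bar has positive charge.
\end{prop}

\begin{proof}
We use~\eqref{eq:bar}.
A bar with $r\leq 2$ loses at most $3$.
A bar with $r=3$ and at most one end at a crossing loses at most $3+\frac34$.
If $r=3$ and both ends are crossings, then rule (a) takes from the bar at one end at most.
So it loses at most $3$, or it loses at most $\frac92$ and gets $1$.

A bar with $r=4$ loses at most $\frac34$ at each end, and only by rule (b).
Suppose that (b) applies at both ends.
Then both rays end directly after crossing the bar.
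The face between them on the far side has two vertices and is not tight, so the bar loses nothing.
\end{proof}

\step{Step 4: Charging hubs.}
Let $h,h'$ be consecutive spokes of a hub $z$, with real ends $v,v'$.
Let $F$ be the face between them at $z$.
We call $F$ \emph{wide} if $|F|\geq 4$ and $F$ is not a $1$-quadrilateral.
The two flanks in this angle are paid by $F$ as follows.
\begin{enumerate}
\item[(F1)] If $F$ is a $3$-triangle, each flank gets $25$.
\item[(F2)] Let $F$ be a $2$-triangle $zv'x$, with $x$ on $h$.
The flank of $h'$ gets $25$.
The flank of $h$ gets $5$, and it collects the whole charge of the bar of $v'$ that contains $zx$.
This flank of $h$ is called \emph{closed}.
We write $A$ for the face across $v'x$ from $F$.
\item[(F3)] Let $F$ be a $1$-quadrilateral $zxyx'$, with $x$ on $h$.
The flank of $h$ is \emph{closed} if $F$ supplies a triangle through $x'y$, and symmetrically for $h'$.
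A closed flank gets $18$, and any other flank gets $30$.
If one spoke is heavy and the other is light, the heavy flank then passes $3$ to the light one.
\item[(F4)] If $F$ is wide, a flank gets $25$ if its spoke is free or light, and $20$ if it is heavy.
A flank with an attached triangle instead gets $12$ if $|F|=4$, and $18$ if $|F|\geq 5$.
\item[(F5)] Let $F$ be a $1$-triangle.
Its base is the middle segment of a spoke $f$ of an earlier big hub $z'$.
Name the spokes so that $h$ is the inner cutter of $f$, and let $x$ be their crossing.
The face $F'$ across $zx$ has the consecutive nodes $z,x,z'$, so it is wide.
Instead of paying the two flanks along $zx$ and $xz'$ by (F4), $F'$ pays $59$, and $F$ adds the $12$ it got in Step 1.
From this total of $71$, the spoke $h$ gets $40$ for its two flanks together.
The flank of $h'$ in $F$ gets $25$ if $h'$ is light and $20$ if it is heavy.
The flank of $f$ in $F'$ gets the remaining $6$ or $11$.
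\end{enumerate}
No flank is involved in (F5) twice, and the other flank of $f$ is not involved at all.
Indeed, by Proposition~\ref{prop:hubs}(d) no $1$-triangle at $z'$ has its base on a spoke of $z$, and by simplicity $f$ carries only one base.

The triangle supplied through $x'y$ in (F3) is not a $0$-triangle.
It is not adjacent to $F$ by Proposition~\ref{prop:hubs}(c), and otherwise $h'$ would have three crossings.
Hence, in (F2) as well as in (F3):
\begin{quote}
$(*)$ If the flank of $h$ towards $h'$ is closed, then on this side the inner cutter of $h$ crosses exactly the cutters of $h'$ and ends at $v'$.
\end{quote}
We add one more rule.
\begin{enumerate}
\item[(F6)] A light spoke with two closed flanks collects the whole charge of the bar of which it is a ray.
\end{enumerate}
No bar is collected twice.
A bar in (F2) lies on a spoke and determines the flank.
By $(*)$, a bar in (F6) lies on an ordinary edge, and its other rays have at least two crossings each.

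\step{Step 5: Helping heavy spokes.}
Label the spokes of a small hub $h_0,\dots,h_5$ in either cyclic order, and their real ends $v_0,\dots,v_5$.
Suppose that $h_0$ is heavy, that its flank towards $h_5$ falls under (F2) with $|A|=4$, and that its outer cutter is incident to $v_1$.
Then $v_5$ gives $8$ to $h_0$.
We say that the bar of $v_5$ on $h_0$ \emph{demands} this amount.

\medskip
We now check the final charges.
The \emph{quota} of a spoke $h$ is $50-10c(h)$.

\begin{prop}\label{prop:light}
Every free or light spoke collects at least its quota.
\end{prop}

\begin{proof}
A free spoke gets $25+25$.
Let $h$ be light.
If it is the spoke $h$ of (F5), it gets $40$.
Otherwise a closed flank towards $h'$ gets at least $15+3c(h')$, where in (F2) we use~\eqref{eq:bar} with $r=1$.
Any other flank gets at least $25$.
So we may assume that both flanks are closed.

Let $h',h''$ be the neighbors of $h$.
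By $(*)$ the cutter $g$ of $h$ has $1+c(h')+c(h'')$ crossings.
By~\eqref{eq:bar} it suffices to show that the bar $s$ in (F6) loses nothing in Step 3.

Suppose that $s$ ends in a tight quadrilateral, at the crossing $y$ of $g$ with a cutter of $h'$.
If this is the inner cutter, the quadrilateral lies across a segment from the $1$-quadrilateral at the hub.
It then supplies nothing through this segment, so it is not tight.
If it is the outer cutter, this cutter crosses $h'$ beyond $y$, while $g$ has no crossing beyond $y$.
Then rule (a) takes from the other bar.

Finally, $s$ is not a bar $s_i'$ of rule (b).
Its only $1$-triangle would be next to $h$, and would be supplied by a face at the hub.
\end{proof}

Now consider a flank of a heavy spoke $h$ towards $h'$, where $h$ is neither the spoke $h$ nor the spoke $f$ of (F5).
By the rules and~\eqref{eq:bar}, the flank gets at least $20$ unless it has one of the following types.
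\begin{enumerate}
\item[I.] It is closed in (F3) with $h'$ heavy, or it has an attached triangle and $|F|\geq 5$.
It gets $18$.
The inner cutter has another crossing on this side.
\item[II.] It is closed in (F3) with $h'$ light.
It gets $15$.
\item[III.] It falls under (F2), and $A$ is a quadrilateral that supplies nothing through the middle segment.
It gets $15$.
\item[IV.] It falls under (F2) and $A$ is a triangle, or it has an attached triangle and $|F|=4$.
It gets at least $12$.
Here $h'$ is free, the outer cutter is incident to $v'$, and a triangle rests on the middle segment on this side.
\item[V.] It falls under (F2), and $A$ is a quadrilateral that supplies a triangle through the middle segment.
It gets $12$, or $\frac{21}2$ if $A$ is tight and uses rule (b).
In the latter case the outer cutter has a second crossing, and on the other side of $h$ the inner cutter has no crossing.
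\end{enumerate}

\begin{lem}\label{lem:hubs}
Every big hub has positive final charge, and every small hub has non-negative final charge.
For a small hub it is positive if some diagonal has fewer than two crossings on its spokes, or some spoke collects more than its quota, or some flank gets $\frac{21}2$.
\end{lem}

\begin{proof}
The spoke $f$ of (F5) collects at least $6+12$ or $11+\frac{21}2$.
Every other heavy spoke collects at least $21$.
So a big hub with $u\leq 2$ heavy spokes and $j=j(z)$ collects at least $350-10(6-2j-2u)-32u$.
After paying $255+30j$ it keeps at least $35-10j-12u$.
This is at least $1$, because $j+u\leq 3$.

The quotas of a small hub add up to at least $240$.
So consider a heavy spoke $h_0$ that collects less than $30$ in Step 4.
Both its flanks have one of the five types, and at least one has type IV or V.

\smallskip\noindent\underline{Case 1:} The flank towards $h_5$ has type V.
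Then on the side of $h_1$ the two cutters run into a common triangle.
So the other flank does not have type III or V.
If it has type I, then $h_0$ gets $18+12$.
If it has type IV, the outer cutter is incident to $v_1$.
The same is true for type II.
Indeed, by $(*)$ the two cutters meet either at $v_1$ or at the next crossing of the inner cutter, and the latter contradicts Proposition~\ref{prop:hubs}(c).
So Step 5 applies, and $h_0$ gets at least $\frac{21}2+12+8>30$.

\smallskip\noindent\underline{Case 2:} No flank has type V, and the flank towards $h_1$ has type IV.
The other flank does not have type III, since $A$ would supply the triangle on the middle segment.
It does not have type IV, since the cutters would meet twice.
Type I would give $30$ in total.
So it has type II, we have $c(h_1)=0$ and $c(h_5)=1$, and $h_0$ lacks at most $3$.

If $c(h_4)\leq 1$, the quotas of $h_1$ and $h_4$ exceed $80$ by at least $10$ for each free spoke among them.
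So $h_1$ can give $3$ to each of its two neighbors and keep a surplus.
If $c(h_4)=2$, then by $(*)$ the flanks of $h_5$ are not both closed, as its cutter would have five crossings.
So $h_5$ collects at least $21+25$, and at least $21+33$ if both its flanks are in $1$-quadrilaterals.
It can give $3$ for each flank in a $1$-quadrilateral and stay above its quota.

\smallskip
The last statement follows from the same estimates.
In particular, a flank with $\frac{21}2$ is never opposite to one of type I, so its spoke collects more than $30$.
\end{proof}

\begin{lem}\label{lem:vertices}
Every real vertex has non-negative final charge.
\end{lem}

\begin{proof}
Let $v$ have $p$ paid bars.
If some bar of $v$ is unpaid, then at least two short bars in one face of size at least five are paid.
If $v$ is a leaf, three are paid.
Otherwise $v$ also has a long bar or a second angle, which gives a third paid bar.
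With Proposition~\ref{prop:three} we get $p\geq 3$ in all cases.
So $v$ has $20(p-3)$ for its gifts in Steps 3 and 5.
Each bar causes at most one gift.
We show first that $p\geq 4$ if there is a gift.

Suppose that a bar $s$ gets $1$ in Step 3.
Rule (b) applies at one of its ends, so its ray ends at a vertex $w$ directly after crossing $s$.
Both tight quadrilaterals then supply triangles at $w$.
So the two long bars next to $s$ lie on different edges at $w$, and they do not contain $w$.
These bars have no common point, so $v$ has a fourth bar.

Suppose that $v=v_5$ gives $8$ in Step 5.
Then $v$ has three consecutive bars on $h_4$, on $h_0$, and on the outer cutter of $h_0$.
This cutter meets the diagonal $h_1\cup h_4$ at $v_1$, so it does not meet $h_4$.
Again $v$ has a fourth bar.
In both situations $p\geq 4$, by the remark on unpaid bars.

If $p\geq 5$, then $20(p-3)\geq 8p$.
If $p=4$, it suffices to show that at most two bars demand $8$.
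Suppose that three do.
Then $v$ has exactly four bars.
Their ends are $y',z,y,z'$ in this order, where $z,z'$ are small hubs joined to $v$, the nodes $y,y'$ are crossings, and the bars $y'z$, $zy$, $yz'$ are demanding.
Label the spokes of $z$ so that $h_5=zv$, $y\in h_0$ and $y'\in h_4$.
Label the spokes $k_0,\dots,k_5$ of $z'$ in the same way.
The demand of $y'z$ says that $k_4$ ends at $v_3$.
The demand of $yz'$ says that $k_1$ ends at $v_0$.
So the diagonals $k_1\cup k_4$ and $h_0\cup h_3$ have the same ends, a contradiction.
\end{proof}

\begin{prop}\label{prop:faces}
Every face $F$ has non-negative final charge, and at least $\frac{85}2|F|-240$ if $|F|\geq 6$.
Suppose that $F$ is wide, or has size at least four and a real vertex, or has only real vertices as nodes.
Then its final charge is positive, unless $F$ is tight or contains a flank with an attached triangle.
A face of size at least five with a real vertex is always positive.
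\end{prop}

\begin{proof}
A triangle with three real vertices keeps $120-3\cdot 35=15$.
All other triangles end with zero.
So do $0$-quadrilaterals, tight quadrilaterals and $1$-quadrilaterals at hubs.
Any other $1$-quadrilateral keeps at least $60-15-24-15=6$.

A quadrilateral with $k\geq 2$ angles starts with $60k$.
If it has no inner segment, a real angle costs at most $55$ and an angle at a hub at most $59$.
Here the $59$ of (F5) is split equally between the two hubs.
If it has an inner segment, it has two adjacent vertices.
If both are real, it pays at most $2\cdot 47+12$.
If one is a hub, it pays at most $47+12+50$ without an attached triangle, and $47+12+24+25+12=120$ with one.

Let $|F|\geq 5$.
Its initial charge is $120$ per angle plus $60$ per crossing, minus $240$.
Let each crossing put $6$ on each of its two segments, so that it keeps $48$.
This covers the $12$ paid through any inner segment.
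Any other segment passes its $6$ to the angle at its end.

At a hub, a free flank costs $25$.
The net cost of any other flank is at most $\frac{59}2-6$, or $24+18-6$ if a triangle is attached.
So the angle keeps at least $48$, with equality only if two triangles are attached.
It keeps at least $59$ if one of its spokes is free.

A real angle keeps at least $65$, $51$ or $37$, according as zero, one or two of its segments end at crossings.
The exception is a leaf, which keeps at least $45$.

If $|F|\geq 6$, pair each real angle between two crossings with the crossing after it.
The nodes then keep at least $\frac{85}2$ on average.
If $|F|=5$, a real angle between two crossings has only one short bar, so it keeps at least $57$.
Thus, without a leaf, every node keeps at least $48$ and every real angle more.
With a leaf, its neighbor occurs twice on the boundary, and the sum is at least $45+2\cdot 51+2\cdot 48>240$.
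\end{proof}

Apply~\eqref{eq:R} to each component of the map, counting the edges of $G$ that it accounts for.
A component with $n'\geq 4$ real vertices accounts for at most $6n'-16$ edges.
A smaller component has no hub, and it has at most $\min\{n',6n'-6\}$ edges.
So $m\leq 6n-18$ if the map is disconnected.
We assume from now on that it is connected.

\paragraph{Where charge remains.}
A \emph{full hexagon} is a disc bounded by six uncrossed ordinary edges that contains a small hub, its spokes to the six corners, the six edges joining corners at distance two, and nothing else.
Everything inside it has final charge zero, and it gives exactly $20$ to each corner.

Move the final charge of each bar to a face along it at its vertex, and the final charge of each hub to a face at that hub.
Call a face \emph{positive} if it now has positive charge.
Two faces are \emph{neighbors} if they share a crossing or a hub.
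They are \emph{near} each other if they are joined by a chain of neighbors whose length is bounded by a suitable absolute constant.
Such a chain never crosses the boundary of a full hexagon.

\begin{lem}\label{lem:near}
Every face outside the full hexagons is near a positive face.
\end{lem}

\begin{proof}
A tight quadrilateral takes charge from some bar.
By Proposition~\ref{prop:bars} this bar stays positive, unless a hub collects it.
In that case a flank gets $\frac{21}2$, and the hub is positive by Lemma~\ref{lem:hubs}.

Next, let a $0$-triangle be attached to a flank of $h$.
The face across the outer cutter from it contains the real end of $h$ and has size at least four.
It is not a quadrilateral with an attached triangle: the only candidate is our triangle, which is attached across the inner cutter.
So this face is positive or tight.

Call a face \emph{special} if it is wide, or has size at least four and a real vertex, or is a $1$-triangle at a hub.
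A $1$-triangle at a hub is a neighbor of a wide face.
So by Proposition~\ref{prop:faces} and the two preceding paragraphs, every special face is near a positive face.

Consider a hub $z$ such that no positive or special face contains $z$, or a crossing on one of its spokes or their cutters.
We claim that $z$ is the center of a full hexagon.
By Lemma~\ref{lem:hubs}, $z$ is small, each diagonal has two crossings on its spokes, and no spoke exceeds its quota.
Only (F1)--(F3) occur at $z$.
All flanks of crossed spokes are closed, since otherwise a light spoke would get at least $45$, or a heavy one at least $27+\frac{21}2$.

Suppose that $h_0$ is heavy.
Its inner cutter joins $v_5$ to $v_1$.
If $h_5$ is not heavy, then the outer cutter of $h_0$ is also incident to $v_5$.
Indeed, one face at $v_5$ contains the segment between the two cutters of $h_0$, on $h_0$ if $h_5$ is free and on the cutter of $h_5$ if $h_5$ is light.
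This face is not special, so it is a triangle.
The same applies to $h_1$ and $v_1$.
There are no parallel edges, so one neighbor of $h_0$, say $h_1$, is heavy.
One of the opposite spokes $h_2,h_5$ is crossed.
So $h_1$ or $h_0$ collects at least $18+15>30$, a contradiction.

Thus all spokes are light, and by $(*)$ the cutter of $h_i$ joins $v_{i-1}$ to $v_{i+1}$.
The cutters of $h_i$ and $h_{i+1}$ cross on a face that contains $v_i$ and $v_{i+1}$.
This face is not special, so it is a triangle.
This proves the claim.

Finally, let $F$ lie outside the full hexagons.
If $F$ contains a hub, the claim applies.
If all its nodes are real vertices, then $F$ is positive.
Otherwise $F$ contains a crossing of some edge $e$.
At a real end, $e$ is a ray of a long bar.
This bar keeps a positive charge or is collected by a hub.
That hub is not the center of a full hexagon, since $e$ does not lie in one, so the claim applies again.
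\end{proof}

Suppose that $R=0$.
By Lemma~\ref{lem:near}, the full hexagons cover the sphere.
Every real vertex has final charge zero, so it lies in exactly three of them.
By Euler's formula there is no such tiling of the sphere.
Hence $R>0$, and~\eqref{eq:R} gives $m\leq 6n-17$.

\paragraph{A lower bound.}
Take a convex $12$-gon $a_1\dots a_6b_1\dots b_6$ with its sides, and draw the following $20$ chords:
\begin{itemize}
\item $a_1a_6$, and the diagonals of the hexagon $a_1\dots a_6$ other than $a_2a_4$ and $a_4a_6$;
\item $b_1b_6$, and the diagonals of the hexagon $b_1\dots b_6$ other than $b_2b_4$ and $b_4b_6$;
\item $a_1b_1$, $a_6b_6$, $a_5b_6$ and $b_5a_6$.
\end{itemize}
In a convex hexagon with all diagonals, a long diagonal has four crossings and a short one has three.
The chord $a_5b_6$ crosses exactly $a_1a_6$, $a_2a_6$, $a_3a_6$ and $a_1b_1$.
The long diagonal $a_3a_6$ can afford this crossing because $a_2a_4$ is missing.
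The chord $b_5a_6$ is symmetric, and $a_1b_1$ has three crossings.
So no chord has more than four.

Outside the $12$-gon, add three vertices $x,y,w$ and the paths $a_4xb_2$, $b_4ya_2$ and $xwy$.
They create the four hexagonal faces
\[ a_4a_5a_6b_1b_2x,\qquad b_4b_5b_6a_1a_2y,\qquad ya_2a_3a_4xw,\qquad xb_2b_3b_4yw. \]
Draw all nine diagonals in each.
Only $xy$ is drawn twice, and we delete one copy.
The result is a simple topological graph with $15$ vertices and $12+20+6+35=73$ edges.
This completes the proof of Theorem~\ref{thm:all}.\qed

\section{Proof of Theorem~\ref{thm:large}}\label{sec:large}

Let $G$ have $n\geq 10$ vertices and $6n-17$ edges.
We show that $n$ is bounded, where \emph{bounded} always means bounded by an absolute constant.
By Section~\ref{sec:all} we may assume that $G$ is simple, that the map of $G^*$ is connected, and that $R=30$.

All final charges are multiples of $\frac14$, so there are at most $120$ positive faces.
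By Proposition~\ref{prop:faces} every face has size at most six, and hence a bounded number of neighbors.
By Lemma~\ref{lem:near} the number of faces outside the full hexagons is bounded.
A real vertex with $p$ paid bars keeps at least $20(p-3)-8p$, so it lies in at most seven full hexagons.

Call a real vertex \emph{regular} if it is surrounded by exactly three full hexagons.
By Proposition~\ref{prop:three}, any other vertex that is surrounded by full hexagons lies in at least four, and so keeps at least $20$.
Let $B$ be the union of the non-regular real vertices and the closed faces outside the full hexagons.
Each component of $B$ carries a positive final charge.

Let $U$ be the union of $B$ and all full hexagons that meet $B$.
It consists of a bounded number of faces.
The real vertices on its boundary are regular, so the boundary is a disjoint union of cycles.
A boundary vertex is \emph{convex} if it lies in one hexagon of $U$, and \emph{concave} if it lies in two.
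These properties persist when we add further hexagons to $U$ along its boundary.

\begin{prop}\label{prop:shorten}
Let the boundary of $U$ have total length $L$.
If one of its cycles has more concave than convex vertices, then the total length can be decreased by adding at most $L$ hexagons to $U$.
\end{prop}

\begin{proof}
Adding a hexagon that has $k$ sides on the boundary changes the length by $6-2k$.
So we may assume that no hexagon outside $U$ has four or more sides on the boundary.
The convex vertices then divide the cycle into paths of length $1$, $2$ or $3$.
Each path lies on a hexagon outside $U$, and the hexagons of consecutive paths share a side.

There are more paths of length $3$ than of length $1$.
So some consecutive paths have lengths $3,2,\dots,2,3$, where the first and last path may be the same one.
Distinct paths in this sequence lie on distinct hexagons, by our assumption.
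Add these hexagons in order.
Each has at least three sides on the boundary when it is added, and the last one added has at least four.
\end{proof}

Apply Proposition~\ref{prop:shorten} for as long as possible.
This adds a bounded number of hexagons.
If $U$ becomes the whole sphere, then $n$ is bounded, as required.
Suppose that it does not.

For a component $P$ of $U$, let $a(P)$ and $b(P)$ be the numbers of its convex and concave boundary vertices.
With $\chi$ denoting the Euler characteristic, put
\[ \kappa(P)=6\chi(P)+b(P)-a(P). \]
We have $\chi(P)\leq 1$ and $b(P)\leq a(P)$, so $\kappa(P)\leq 6$.
The closure $W$ of the complement of $U$ is tiled by hexagons, with three at every interior vertex.
Counting its vertices, edges and hexagons gives $6\chi(W)=\sum_P (b(P)-a(P))$.
Since $\chi(U)+\chi(W)=2$, we obtain
\[ \sum_P\kappa(P)=12 . \]

Let $R(P)$ be the final charge in $P$.
It is positive, because $P$ contains a component of $B$.
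We compute it modulo $30$.
The initial charges and the payments of the interior real vertices are multiples of $60$.
The number of real angles in $P$ has the same parity as $a(P)+b(P)$ plus the number of spokes in $P$.
The payment of a hub is congruent modulo $30$ to $15$ times its degree.
The only other charge that leaves $P$ is $20$ for each convex and $40$ for each concave boundary vertex.
Hence
\[ R(P)\equiv -15\bigl(a(P)+b(P)\bigr)-20a(P)-40b(P)\equiv 5\kappa(P)\pmod{30}. \]
Since $R(P)>0$ and $5\kappa(P)\leq 30$, it follows that $R(P)\geq 5\kappa(P)$.
Summing over all components gives $R\geq 60$, a contradiction.
Therefore $e_4(n)\leq 6n-18$ for all sufficiently large $n$.

\paragraph{A lower bound.}
Start with a convex octagon with vertices $1,\dots,8$, its sides, and the eleven chords
\[ C=\{16,\,17,\,24,\,25,\,26,\,27,\,28,\,36,\,37,\,46,\,47\}. \]
In this order they have $4,1,2,4,2,1,2,3,4,1,4$ crossings.

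Now repeat the following step $j\geq 1$ times.
Draw a path $5,u,u',8$ with two new vertices in the outer face, creating the hexagonal face $5,6,7,8,u',u$.
Add its nine diagonals.
Then relabel the outer cycle $u',8,1,2,3,4,5,u$ as $1,\dots,8$.

By induction, after each step the edges that join non-consecutive outer vertices belong to
\[ S=\{17,\,24,\,27,\,28,\,46,\,47\}. \]
Neither $C$ nor $S$ contains $57$, $58$ or $68$, so no step creates parallel edges.
We obtain $8+2j$ vertices and $19+12j$ edges.

For even $n$, fill the outer face with the image of $C$ under the reflection $i\mapsto 7-i \pmod 8$.
This image is $\{13,14,15,16,25,35,38,48,57,58,68\}$, which is disjoint from $S$.
We get $n=8+2j$ vertices and $30+12j=6n-18$ edges.

For odd $n$, join a new vertex in the outer face to $1$ and $5$.
Draw all diagonals of the two resulting hexagons, except for $17$, $24$ and one copy of $15$.
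We get $n=9+2j$ vertices and $36+12j=6n-18$ edges.

In both cases the drawing is simple and has at most four crossings per edge.
This covers every $n\geq 10$ and completes the proof of Theorem~\ref{thm:large}.\qed

\end{document}
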